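\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\BC{\mathbb C}
\def\BE{\mathbb E}
\def\BP{\mathbb P}
\def\ve{\varepsilon}
\newcommand{\bk}[1]{\overleftarrow{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Positive almost laws on $SU(2)$]{Positive almost laws on $SU(2)$ and the separation of words by one qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $\ve>0$ there are two distinct positive words in two letters whose values differ by less than $\ve$ on every pair of $2\times 2$ unitary matrices. Their length can be taken polynomial in $1/\ve$, and it cannot be less than $1/\ve$. As an application, we disprove the conjecture of Belovs, Montoya and Yakary{\i}lmaz that any two words can be separated with zero error by a two-state quantum finite automaton. The proof uses the backward operator on words to form commutators without inverses.
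\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{Almost laws and the separation of words}

Let $F$ be the free group on $a$ and $b$. Let $F^+\subset F$ be the monoid of \emph{positive} words, those containing neither $a^{-1}$ nor $b^{-1}$. For $u,v\in F$ put
$$d(u,v):=\max_{A,B\in SU(2)}\|u(A,B)-v(A,B)\|,$$
where $\|\cdot\|$ is the operator norm. Thom \cite{Th} proved that there are non-trivial words $w\in F$ with $d(w,1)$ arbitrarily small, and that the same holds in every $U(n)$. Such words are called \emph{almost laws}. They are built from iterated commutators, and so they involve inverses.

Whether two distinct positive words can be close matters for the separating words problem \cite{GK}, which asks how many states an automaton needs to tell two given words apart. A \emph{measure-once quantum automaton} \cite{MC} with $n$ states consists of a unit row vector $\psi\in\BC^n$, two matrices $A,B\in U(n)$ and an orthogonal projection $\Pi$. It accepts $u\in F^+$ with probability $\|\psi\,u(A,B)\,\Pi\|^2$. It \emph{separates $u$ and $v$ with zero error} if it accepts one of them with probability $1$ and the other with probability $0$.

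Belovs, Montoya and Yakary{\i}lmaz \cite{BMY} showed that two states suffice to separate any two distinct words in the nondeterministic acceptance mode. They conjectured that two states also suffice with zero error. The conjecture implies that $d(u,v)\ge\sqrt2$ for all distinct $u,v\in F^+$.

\subsection{Main results}

We prove that $d$ has no positive lower bound on pairs of distinct positive words.

\begin{thm}\label{main}
For every $\ve>0$ there are distinct words $u,v\in F^+$ such that
$$\|u(A,B)-v(A,B)\|<\ve\quad\text{for all }A,B\in U(2).$$
\end{thm}

Call $(A,B)\in SU(2)^2$ a \emph{dense pair} if $A$ and $B$ generate a dense subgroup of $SU(2)$. At one dense pair, inverses can be approximated by positive words. Theorem \ref{main} rests on the fact that a single positive word can do this for a whole compact family of pairs.

\begin{thm}\label{inverse}
Let $K\subset SU(2)^2$ be a compact set of dense pairs. For every $w\in F$ and every $\ve>0$ there is a word $z\in F^+$ such that $\|z(A,B)-w(A,B)\|<\ve$ for all $(A,B)\in K$.
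\end{thm}

Let $\ve(L)$ be the minimum of $d(u,v)$ over distinct positive words $u,v$ of length at most $L$. The next theorem determines its rate of decay up to the exponent.

\begin{thm}\label{rate}
There is a constant $c>0$ such that $L^{-1}\le\ve(L)\le L^{-c}$ for all sufficiently large $L$.
\end{thm}

In contrast, the almost laws of length $L$ in \cite{Th} reach an error of the form $\exp(-L^{\alpha})$ with $\alpha>0$.

As an application we disprove the conjecture of \cite{BMY}. It fails even if bounded error is allowed. It also fails for \emph{general} quantum automata, in which the initial state is a density matrix, each letter acts by a completely positive trace-preserving map, and the final measurement is arbitrary.

\begin{thm}\label{automata}
(i) For every $\ve>0$ there are distinct positive words whose acceptance probabilities differ by less than $\ve$ in every two-state measure-once quantum automaton.

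(ii) There are distinct positive words that no two-state general quantum automaton separates with zero error.
\end{thm}

Theorem \ref{main} extends to some larger groups, for example to $O(4)$. Hence Theorem \ref{automata}(i) also holds for measure-once automata with four states and real amplitudes.

\begin{thm}\label{groups}
Let $G\subset U(n)$ be a closed subgroup whose Lie algebra is the direct sum of an abelian algebra and copies of $\mathfrak{su}(2)$. Then Theorem \ref{main} holds with $G$ in place of $U(2)$.
\end{thm}

\begin{remark}
We do not know whether Theorem \ref{main} holds for $U(n)$ with $n\ge3$. Theorem \ref{inverse} is false for $SU(n)$ with $n\ge 3$; see Remark \ref{higher}.
\end{remark}

The closest earlier results are those of \cite{Th} and \cite{BMY}, and the recent work of Chen and Wu \cite{CW}. The latter approaches the conjecture through $SU(2)$ traces. It verifies the conjecture for several classes of pairs of words and leaves a residual class untreated.

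Our starting point is the method of Tran \cite{Tr}. He uses the invariance of $SL_2$ traces under the backward operator $u\mapsto\bk{u}$ to remove equations from the ideal defining a character ring. We use the same symmetry to remove inverses from a commutator. Its matrix form, Lemma \ref{reverse}, is classical. The matrix $AB-BA$ occurring there has also been used to reverse the evolution of a qubit by interference \cite{TDN}.

Two further ideas are borrowed. Making a word small on one region after another by commutators is the idea of \cite{Th}. Our words have the shape $u=xzy$, $v=yzx$ of Mal'cev's positive laws for nilpotent groups; see \cite{NT}. For a fixed gate set, efficient approximation without inverses was obtained in \cite{BG}, where the words depend on the gates.

\subsection{Plan of the paper}

Section 1 contains the facts we need about the backward operator, dense pairs and characters. Theorems \ref{main} and \ref{inverse} are proved in Section 2, and Theorem \ref{rate} in Section 3. Section 4, which does not depend on Section 3, gives the proofs of Theorems \ref{automata} and \ref{groups}.

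\section{Preliminary facts and lemmas}

We identify $SU(2)$ with the unit quaternions, so that the operator norm becomes the quaternion norm $|\cdot|$. When the pair $p=(A,B)$ is clear from the context, a word and its value at $p$ are denoted by the same letter. The length of a word $u$ is $\ell(u)$.

For $X\in SU(2)$ put $\sigma(X):=|\im X|$. The function $\sigma$ is $1$-Lipschitz and invariant under conjugation and inversion. It satisfies $\sigma(X)\le\min(1,|X-1|)$, and it vanishes only at $\pm1$. Since $XY-YX=2\im X\times\im Y$, we have
\begin{equation}\label{comm}
|XY-YX|\le2\sigma(X)\sigma(Y).
\end{equation}

\subsection{The backward operator}

Let $\bk{u}$ be the word $u$ read from right to left. If $u$ is positive, so is $\bk{u}$. For a non-commuting pair $p=(A,B)$ put
$$J=J(p):=\frac{AB-BA}{|AB-BA|}.$$
This is a pure unit quaternion, so $J^2=-1$.

\begin{lemma}\label{reverse}
At every non-commuting pair one has $\bk{u}=Ju^{-1}J^{-1}$ for all $u\in F$.
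\end{lemma}

\begin{proof}
The quaternion $J$ is orthogonal to $\im A$ and $\im B$, so it anticommutes with both. Hence $JA^{-1}J^{-1}=A$ and $JB^{-1}J^{-1}=B$. The two sides of the identity thus agree on the generators, and both reverse products.
\end{proof}

The next lemma expresses a commutator as a positive word.

\begin{lemma}\label{insert}
Let $r=qz$ with $q,z\in F^+$, and put $r':=q\,\bk{r}\,z\in F^+$. At every non-commuting pair one has
$$r'=h\,r^{-1}h^{-1}r,\qquad\text{where }h:=qJ.$$
Consequently $|r'-1|\le2\sigma(h)\sigma(r)\le2\sigma(qJ)\,|r-1|$.
\end{lemma}

\begin{proof}
Since $z=q^{-1}r$, Lemma \ref{reverse} gives $r'=qJr^{-1}J^{-1}q^{-1}r=hr^{-1}h^{-1}r$. Therefore $|r'-1|=|hr^{-1}-r^{-1}h|$, and Inequality \eqref{comm} applies.
\end{proof}

\subsection{Dense pairs}

Throughout the paper we put
$$x:=a^{60}b^{60},\qquad y:=b^{60}a^{60},\qquad K_\eta:=\{p\in SU(2)^2 : |x(p)-y(p)|\ge\eta\}.$$
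The set $K_\eta$ is compact for every $\eta>0$.

\begin{lemma}\label{dense}
If $x(p)\ne y(p)$, then $p$ is a dense pair. At any dense pair, the values of the positive words are dense in $SU(2)$.
\end{lemma}

\begin{proof}
A proper closed subgroup of $SU(2)$ either lies in the normalizer of a maximal torus, or has image $A_4$, $S_4$ or $A_5$ in $SO(3)$. In the first case all squares commute. In the second case all $60$th powers equal $\pm1$. So $x(p)=y(p)$ whenever $p$ is not dense. The second assertion holds because a closed subsemigroup of a compact group is a subgroup.
\end{proof}

\subsection{Characters}

For $n\ge1$ let $\psi_n$ be the character of the $n$-dimensional irreducible representation of $SU(2)$, divided by $n$. Thus $\psi_1=1$, and $n\psi_n(X)$ is a Chebyshev polynomial in $\tr X$.

\begin{lemma}\label{char}
(i) One has $|\psi_n(X)|\le1-\sigma(X)^2/3$ for all $n\ge2$.

(ii) For $N\ge1$ one has $(1-\sigma^2)^N=\sum_nc_n\psi_n$, a finite sum in which $c_n\ge0$, $\sum_n c_n=1$ and $c_1\ge1/(6N^2)$.

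(iii) If $\xi$ is a random element of $SU(2)$ whose law is invariant under conjugation, then $\BE\,\psi_n(\xi Y)=\big(\BE\,\psi_n(\xi)\big)\psi_n(Y)$ for all $Y\in SU(2)$.
\end{lemma}

\begin{proof}
Let $e^{\pm i\theta}$ be the eigenvalues of $X$. Then $n\psi_n(X)=\sum_{l=0}^{n-1}e^{i(n-1-2l)\theta}$, and the sum of two consecutive terms has modulus $2|\cos\theta|$. For $n\geq 2$, at least two thirds of the terms can be grouped in such pairs. Hence
$$|\psi_n(X)|\le1-\tfrac23(1-|\cos\theta|)\le1-\tfrac13\sin^2\theta,$$
which is (i).

The function $(1-\sigma^2)^N=4^{-N}(\tr)^{2N}$ is the normalized character of $(\BC^2)^{\otimes2N}$. The trivial representation occurs in this tensor power with multiplicity
$$\frac1{N+1}\binom{2N}{N}\ge\frac{4^N}{(N+1)(2N+1)}\ge\frac{4^N}{6N^2}.$$
This gives (ii). Part (iii) follows from Schur's lemma.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{inverse}}

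\subsection{Positive words close to the identity}

We first iterate Lemma \ref{insert}.

\begin{proposition}\label{iterate}
Let $q_1,\dots,q_m,e\in F^+$. There is a positive word $r$, ending in $e$ and of length $2^m\ell(q_1\cdots q_me)$, such that
$$|r-1|\le2\prod_{i=t}^m2\sigma(q_iJ)$$
at every non-commuting pair and for every $t\in\{1,\dots,m\}$.
\end{proposition}

\begin{proof}
Let $r_0:=q_1\cdots q_me$, and mark in it the $m+1$ disjoint blocks $q_1,\dots,q_m,e$. Suppose that $r_{i-1}$ has been defined and contains these marked blocks. Let $s=q_iz$ be the cyclic permutation of $r_{i-1}$ that starts with the marked block $q_i$, and put
$$r_i:=q_i\,\bk{s}\,z.$$
All the other marked blocks lie in $z$, so they survive in $r_i$. Moreover $\ell(r_i)=2\ell(r_{i-1})$.

A cyclic permutation is a conjugation, so $|s-1|=|r_{i-1}-1|$. Lemma \ref{insert} then gives
$$|r_i-1|\le2\sigma(q_iJ)\,|r_{i-1}-1|.$$
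Since $|r_{t-1}-1|\le2$, the required bound holds for $r_m$. Take for $r$ the cyclic permutation of $r_m$ that ends with the marked block $e$.
\end{proof}

\begin{proposition}\label{small}
Let $K$ be a compact set of dense pairs, let $e\in F^+$ and let $\ve>0$. There is a positive word $r$ ending in $e$ such that $|r-1|<\ve$ on $K$.
\end{proposition}

\begin{proof}
Let $p\in K$. By Lemma \ref{dense} there is a positive word $f$ whose value at $p$ is so close to $J(p)$ that $\sigma(fJ)<1/4$ at $p$. By continuity this inequality holds on a neighborhood of $p$. By compactness there are $f_1,\dots,f_N\in F^+$ such that at each point of $K$ one has $\sigma(f_kJ)<1/4$ for some $k$.

Fix $n\geq 1$ with $2^{1-n}<\ve$. Apply Proposition \ref{iterate} to the list consisting of $2^{N-1}n$ copies of $f_N$, then $2^{N-2}n$ copies of $f_{N-1}$, and so on, ending with $n$ copies of $f_1$.

Given a point of $K$, choose $k$ as above, and let $t$ be the position of the first copy of $f_k$ in the list. Each of the $2^{k-1}n$ copies of $f_k$ contributes a factor at most $1/2$. Each of the $(2^{k-1}-1)n$ later entries contributes a factor at most $2$. Hence $|r-1|\le2\cdot2^{-n}<\ve$ at this point.
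\end{proof}

\subsection{Proof of Theorem \ref{inverse}}

Proposition \ref{small} with $e=a$ gives a word $r=za$ with $z\in F^+$ and $|z-a^{-1}|=|r-1|<\ve$ on $K$. The same argument applies to $b^{-1}$. Replacing each inverse letter of $w$ by such a word $z$ changes the value of $w$ by at most $\ell(w)\ve$ on $K$. Since $\ve$ is arbitrary, Theorem \ref{inverse} follows.

\subsection{Proof of Theorem \ref{main}}

The word $r$ in Proposition \ref{small} is not controlled outside $K$. One more commutator deals with the remaining pairs.

\begin{proposition}\label{pair}
Let $r=zy$ with $z\in F^+$, and suppose that $|r-1|\le\delta$ on $K_\eta$. Then
$$u:=xzy\qquad\text{and}\qquad v:=yzx$$
are distinct positive words, and $d(u,v)\le2\max(\eta,\delta)$.
\end{proposition}

\begin{proof}
The word $u$ starts with $a$ and the word $v$ starts with $b$, so they are distinct. Put $g:=y^{-1}x$. Then $u=ygr$ and $v=yrg$. By Inequality \eqref{comm}, at every pair one has
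$$|u-v|=|gr-rg|\le2\sigma(g)\sigma(r).$$
On $K_\eta$ we have $\sigma(r)\le\delta$. Outside $K_\eta$ we have $\sigma(g)\le|g-1|=|x-y|<\eta$. Since $\sigma\le1$, the proposition follows.
\end{proof}

We now prove Theorem \ref{main}. Let $\eta=\ve/3$. By Lemma \ref{dense}, $K_\eta$ is a compact set of dense pairs. By Proposition \ref{small} there is a positive word $r=zy$ with $|r-1|\le\eta$ on $K_\eta$. Proposition \ref{pair} gives distinct positive words $u,v$ with $d(u,v)<\ve$.

Each letter occurs equally often in $u$ and in $v$. So multiplying $A$ and $B$ by scalars of modulus one does not change $\|u(A,B)-v(A,B)\|$. The bound therefore holds on all of $U(2)^2$, and Theorem \ref{main} follows.

\begin{remark}\label{higher}
Theorem \ref{inverse} fails in $SU(n)$ for $n\ge3$. Let $B$ generate a dense subgroup of a maximal torus. Only finitely many proper closed subgroups $H$ contain this torus, and each has codimension at least $2n-2\ge4$. So there is an element $g$ outside all the sets $H\cdot SU(2)$. Then $K:=\{(gS,B):S\in SU(2)\}$ is a $3$-sphere of dense pairs. The restriction of a word to $K$ represents in $\pi_3(SU(n))\cong\mathbb Z$ its exponent sum in $a$. Hence no word $za$ with $z\in F^+$ is uniformly close to the identity on $K$.
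\end{remark}

\section{Proof of Theorem \ref{rate}}

\subsection{The lower bound}

\begin{proposition}\label{lower}
If $u,v$ are distinct positive words of length at most $L$, then $d(u,v)\ge1/L$.
\end{proposition}

\begin{proof}
Let $\mathbf i,\mathbf j$ be the usual quaternion units. Suppose first that the numbers of occurrences of some letter in $u$ and in $v$ differ by $k\ne0$. Sending that letter to $e^{\mathbf i\pi/k}$ and the other to $1$ shows that $d(u,v)=2$. So we may assume that each letter occurs equally often in $u$ and in $v$.

Let $u(t)$ and $v(t)$ be the values of the two words at $A=e^{\mathbf i\alpha}$, $B=e^{\mathbf i\beta}e^{\mathbf jt}$. Then $u(0)=v(0)$. Let $m_n(u)$ be the number of letters $a$ before the $n$th letter $b$ of $u$. Differentiating at $t=0$ gives
$$u'(0)=E_u\,\mathbf j\,u(0),\qquad\text{where }E_u:=\sum_ne^{2\mathbf i(m_n(u)\alpha+n\beta)},$$
and likewise for $v$.

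Since $u\ne v$, the sequences $m_n(u)$ and $m_n(v)$ differ. So $E_u-E_v$ is a non-zero trigonometric polynomial in $(\alpha,\beta)$ with integer coefficients. By Parseval's identity we can choose $\alpha,\beta$ such that $|u'(0)-v'(0)|\ge1$.

The component of $u(t)-v(t)$ in the direction of $u'(0)-v'(0)$ is a real trigonometric polynomial in $t$ of degree at most $L$, bounded by $d(u,v)$. Bernstein's inequality gives $1\le L\,d(u,v)$.
\end{proof}

\subsection{Random words close to $\pm J$}

For the upper bound we apply Proposition \ref{iterate} to a list of logarithmic length, in which most entries are close to $\pm J$ at each point of $K_\eta$. The entries will come from a fixed template.

A \emph{template} is a positive word in the letters $g_1,\bar g_1,g_2,\bar g_2,\dots$. Given a pure unit quaternion $J$ and elements $X_i\in SU(2)$, we evaluate templates by
$$g_i\mapsto X_i,\qquad\bar g_i\mapsto JX_i^{-1}J^{-1}.$$
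The backward operator acts on a template by reversing it and exchanging $g_i$ with $\bar g_i$. With this convention the identity $\bk{u}=Ju^{-1}J^{-1}$ holds for templates. Hence so does Lemma \ref{insert}.

\begin{proposition}\label{template}
For every $\ve\in(0,1)$ there is a template $\Psi$ such that
$$\BP\big(\sigma(\Psi J)>\ve\big)\le\ve$$
for every $J$, when the $X_i$ are independent and Haar distributed.
\end{proposition}

\begin{proof}
By conjugation, the probability does not depend on $J$, so we fix $J$. We construct a random walk that moves very slowly near $\pm1$ and mixes quickly elsewhere.

\emph{Step 1: one increment.} Let $q$ be a template and put $h:=qJ$. Choose two letters $g_i,g_j$ whose indices do not occur in $q$, and put $q':=g_iq\bar g_i$. Then $h':=q'J=X_ihX_i^{-1}$.

Starting from $r_0:=q'g_j$, apply Lemma \ref{insert} eleven times, each time with the prefix $q'$. This gives a template with value
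$$\xi=T_{h'}^{11}(r_0),\qquad\text{where }T_{h'}(Y):=h'Y^{-1}h'^{-1}Y.$$
Lemma \ref{insert} also gives
\begin{equation}\label{slow}
|\xi-1|\le(2\sigma(h))^{11}.
\end{equation}

Condition on the letters of $q$. Then $h'$ is uniformly distributed on the conjugacy class of $h$, and $r_0$ is Haar distributed and independent of $h'$. So the conditional law of $\xi$ depends only on $h$, and it is invariant under conjugation. We write $\BE_h$ and $\BP_h$ for the conditional expectation and probability.

The derivative of $T_{h'}$ at its fixed point $1$ is $1-\Ad h'$, which is not nilpotent if $h\ne\pm1$. In that case $T_{h'}^{11}$ takes values other than $\pm1$ on a non-empty open set, so $\BE_h\,\sigma(\xi)^2>0$. This expectation is continuous in $h$. By compactness and Lemma \ref{char}(i), there is $\gamma=\gamma(\ve)>0$ such that
\begin{equation}\label{gap}
|\BE_h\,\psi_n(\xi)|\le1-\gamma\qquad\text{whenever }n\ge2\text{ and }\sigma(h)\ge\ve.
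\end{equation}

\emph{Step 2: a product of increments.} Let $k$ be a large integer. Let $W$ be the product of $k$ templates as in Step 1, all made from the same $q$ but with disjoint sets of new letters. Suppose $\sigma(h)\ge\ve$. By Lemma \ref{char}(iii) and \eqref{gap}, we have $|\BE_h\,\psi_n(Wh)|\le(1-\gamma)^k$ for $n\ge2$. Lemma \ref{char}(ii) with $N=k^3$ now gives
$$\BE_h\big(1-\sigma(Wh)^2\big)^{k^3}\ge\frac1{6k^6}-(1-\gamma)^k.$$
The quantity inside the expectation is at most $1$, and it is at most $e^{-k}$ when $\sigma(Wh)>1/k$. Hence, for all sufficiently large $k$,
\begin{equation}\label{capture}
\BP_h\big(\sigma(Wh)\le1/k\big)\ge k^{-7}\qquad\text{whenever }\sigma(h)\ge\ve.
\end{equation}
Fix such a $k$ with $k\ge\max(4^{11},2/\ve)$. By \eqref{slow},
\begin{equation}\label{stay}
|Wh-h|\le4^{11}k^{-10}\le k^{-9}\qquad\text{whenever }\sigma(h)\le2/k.
\end{equation}

\emph{Step 3: iteration.} Let $\Psi_0$ be the empty template. Put $\Psi_{t+1}:=W_t\Psi_t$, where $W_t$ is made from $q=\Psi_t$ as in Step 2. The elements $h_t:=\Psi_tJ$ satisfy $h_{t+1}=W_th_t$. Let $\tau\le\infty$ be the first time at which $\sigma(h_t)\le1/k$.

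By \eqref{stay}, we have $\sigma(h_t)\le2/k\le\ve$ for $\tau\le t\le\tau+k^8$. So for $0\le t<k^8$, Inequality \eqref{capture} gives
$$\BP\big(\sigma(h_t)>\ve\big)=\BP\big(\tau>t,\ \sigma(h_t)>\ve\big)\le k^7\,\BP(\tau=t+1).$$
The sum of the right-hand sides over these $k^8$ values of $t$ is at most $k^7$. Hence $\BP(\sigma(h_t)>\ve)\le1/k\le\ve$ for some $t$, and we take $\Psi:=\Psi_t$.
\end{proof}

\subsection{The upper bound}

We use the {\L}ojasiewicz inequality \cite[Cor.~2.6.7]{BCR} in the following form. Let $f,g$ be continuous semialgebraic functions on a compact semialgebraic set, and suppose that $g$ vanishes wherever $f$ does. Then $|f|\ge c|g|^N$ for some constants $c,N>0$. Below, $C$ and $C_i$ denote positive absolute constants.

\begin{proposition}\label{list}
For all sufficiently small $\eta>0$ there are positive words $q_1,\dots,q_m$ of length at most $\eta^{-C}$, with $m\le C\log_2(1/\eta)$, such that
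$$\prod_{i=1}^m2\sigma(q_iJ)\le\eta\qquad\text{on }K_\eta.$$
\end{proposition}

\begin{proof}
Let $\Psi$ be the template of Proposition \ref{template} for $\ve=1/32$, and let it involve the indices $1,\dots,n$. Consider the continuous function
$$\Lambda(X_1,\dots,X_n,J):=\log_2\max\big(2\sigma(\Psi J),\,1/16\big)\in[-4,1].$$
For each $J$, its Haar average is at most $-4\cdot\frac{31}{32}+\frac1{32}<-3.8$.

By the Stone--Weierstrass theorem, $\Lambda$ is uniformly within $1/4$ of a finite sum of products $\phi_0(J)\phi_1(X_1)\cdots\phi_n(X_n)$. Here $\phi_0$ is continuous, and the other $\phi_i$ are matrix coefficients of irreducible representations. Let $\mathcal R$ be the finite set of non-trivial representations that occur.

Let $G$ be the product of $l$ independent factors, each uniformly distributed on $\{1,a,b\}$. For $\pi\in\mathcal R$ and $p=(A,B)$ we have
$$\BE\,\pi(G(p))=M^l,\qquad\text{where }M:=\tfrac13\big(I+\pi(A)+\pi(B)\big).$$
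If $\|M\|=1$, then $\pi(A)$ and $\pi(B)$ have a common non-zero fixed vector. In that case $p$ is not dense, so $x(p)=y(p)$ by Lemma \ref{dense}. The {\L}ojasiewicz inequality, applied to $1-\|M\|$ and $|x-y|$, therefore gives $\|M\|\le1-\eta^{C_1}$ on $K_\eta$, for all $\pi\in\mathcal R$ and all small $\eta$. Take $l:=\lceil\eta^{-C_1-1}\rceil$. Then $\|M^l\|\le e^{-1/\eta}$ on $K_\eta$.

Let $G_1,\dots,G_n$ be independent copies of $G$. Let $q$ be the random positive word obtained from $\Psi$ by substituting $G_i$ for $g_i$ and $\bk{G_i}$ for $\bar g_i$. By Lemma \ref{reverse}, for $p\in K_\eta$ we have
$$\lambda_q(p):=\log_2\max\big(2\sigma(q(p)J(p)),\,1/16\big)=\Lambda\big(G_1(p),\dots,G_n(p),J(p)\big).$$
The expectation of this quantity differs from the Haar average of $\Lambda$ by at most $1/2+O(e^{-1/\eta})$, uniformly in $p\in K_\eta$. Hence, for small $\eta$,
\begin{equation}\label{mean}
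\BE\,\lambda_q(p)\le-3\qquad\text{for all }p\in K_\eta.
\end{equation}

Next we pass from single points to all of $K_\eta$. The word $q$ has length at most $\ell(\Psi)\,l$. Since $x$ turns into $y$ after $3600$ exchanges of adjacent letters, we have $|AB-BA|\ge\eta/3600$ on $K_\eta$. So $J$ is $O(1/\eta)$-Lipschitz on $K_\eta$. It follows that, for small $\eta$, every $\lambda_q$ is $\eta^{-C_2}$-Lipschitz on $K_\eta$. Choose an $\eta^{C_2}$-net in $K_\eta$ with at most $\eta^{-C_3}$ points.

Let $q_1,\dots,q_m$ be independent copies of $q$. The variables $\lambda_{q_i}(p)$ lie in an interval of length $5$. By \eqref{mean} and Hoeffding's inequality,
$$\BP\Big(\sum_{i=1}^m\lambda_{q_i}(p)>-2m\Big)\le e^{-2m/25}$$
at each point $p$ of the net. Take $m:=\lceil C_4\log_2(1/\eta)\rceil$, with $C_4\ge1$ so large that $\eta^{-C_3}e^{-2m/25}<1$. Then some choice of the $q_i$ satisfies $\sum_i\lambda_{q_i}\le-2m$ on the whole net. By the Lipschitz bound, $\sum_i\lambda_{q_i}\le-m$ on $K_\eta$. Hence $\prod_i2\sigma(q_iJ)\le2^{-m}\le\eta$ on $K_\eta$.
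\end{proof}

We now complete the proof of Theorem \ref{rate}. Apply Proposition \ref{iterate}, with $e=y$ and $t=1$, to the words of Proposition \ref{list}. We obtain a positive word $r=zy$ with $|r-1|\le2\eta$ on $K_\eta$. Proposition \ref{pair} then gives distinct positive words $u,v$ with $d(u,v)\le4\eta$. For small $\eta$, their common length is at most
$$120+2^m(m\eta^{-C}+120)\le\eta^{-C_5}.$$
Taking $\eta=L^{-1/C_5}$ gives $\ve(L)\le4L^{-1/C_5}$ for large $L$. So the upper bound holds with any $c<1/C_5$. The lower bound is Proposition \ref{lower}.

\section{Quantum automata and other groups}

\subsection{Proof of Theorem \ref{automata}}

In a measure-once automaton, the acceptance probabilities of $u$ and $v$ differ by at most $2\|u(A,B)-v(A,B)\|$. So part (i) follows from Theorem \ref{main}.

For part (ii), take distinct positive words $u,v$ with $d(u,v)<\sqrt2$. Suppose that a two-state general automaton separates $uab$ and $vab$ with zero error. We identify its states with the points of the Bloch ball, the closed unit ball in $\mathbb R^3$. The letters act by affine self-maps $M_a,M_b$ of this ball, and such maps do not increase distances.

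The final states of the two runs are perfectly distinguishable, so they are antipodal unit vectors. Since distances do not increase, the states reached after $u$ and $v$ are antipodal unit vectors, and so are those reached after $ua$ and $va$. Thus each of $M_a,M_b$ sends some antipodal pair to an antipodal pair. Both maps therefore fix the center, and they are linear contractions. As the two runs end at unit vectors, every state along them is a unit vector.

For $s\in\{a,b\}$, let $V_s$ be the kernel of $I-M_s^{T}M_s$. It consists of the vectors whose length is preserved by $M_s$. We claim that $M_s$ agrees on $V_s$ with a rotation $R_s\in SO(3)$. If $\dim V_s\le2$, any linear isometric embedding of $V_s$ extends to a rotation. If $\dim V_s=3$, then $M_s\in O(3)$. Its determinant cannot be $-1$, because transposition of $2\times2$ matrices is not completely positive. This proves the claim.

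Replacing $M_s$ by $R_s$ changes neither run. Lift $R_a,R_b$ to $A,B\in SU(2)$, and let the unit vector $\psi\in\BC^2$ represent the initial state. Then $\psi\,u(A,B)$ and $\psi\,v(A,B)$ are orthogonal unit vectors. Hence $d(u,v)\ge\sqrt2$, a contradiction. Theorem \ref{automata} follows.

\subsection{Proof of Theorem \ref{groups}}

The identity component $G^0$ of $G$ is the image of a continuous homomorphism $\pi:T\times SU(2)^k\to U(n)$, where $T$ is a torus. The map $\pi$ is smooth, hence Lipschitz.

Let $u,v$ be words given by Proposition \ref{pair}. They agree identically on $T$, since each letter occurs equally often in both. So there is a constant $C_G$, independent of $u$ and $v$, such that
$$\|u(A,B)-v(A,B)\|\le C_G\,d(u,v)\qquad\text{for all }A,B\in G^0.$$
Let $N$ be the order of $G/G^0$, so that all $N$th powers in $G$ lie in $G^0$. The positive words $u(a^N,b^N)$ and $v(a^N,b^N)$ are distinct, and they differ by at most $C_G\,d(u,v)$ on $G^2$. Since $d(u,v)$ can be made arbitrarily small, Theorem \ref{groups} follows.

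\end{document}
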